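# Short proofs of the Tutte formula and log-concavity for tautological classes of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berget, Eur, Spink and Tseng proved that a four-variable transform of the Tutte polynomial records the Chern numbers of the tautological classes of a matroid, and that its coefficients are log-concave. We give short proofs of both statements for all matroids. The formula follows by interpolating a multi-affine polynomial. Log-concavity, in its strong Lorentzian form, follows from a single induction that uses no Hodge theory of matroids and no tropical geometry.

## 1. Introduction

Let $M$ be a matroid of rank $r$ on $E=\{0,\dots,n\}$. Put

$$T_M(u,v)=\sum_{S\subseteq E}(u-1)^{r-\operatorname{rk}S}(v-1)^{|S|-\operatorname{rk}S},$$

$$t_M(x,y,z,w)=\frac{(y+z)^r(x+w)^{|E|-r}}{x+y}\,T_M\Big(\frac{x+y}{y+z},\frac{x+y}{x+w}\Big).$$

The permutohedral variety $X_E$ carries divisor classes $\alpha,\beta$ and tautological Chern classes $c_k(\mathcal S_M^\vee)$, $c_k(\mathcal Q_M)$, recalled in §2. The main result of [BEST] has two parts.

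**Theorem A.** For every matroid $M$ on $E$,
$$\sum_{i+j+k+l=n}\Big(\int_{X_E}\alpha^i\beta^jc_k(\mathcal S_M^\vee)c_l(\mathcal Q_M)\Big)x^iy^jz^kw^l=t_M(x,y,z,w).$$

An array $(a_k)$, indexed by $k\in\mathbb Z_{\ge0}^m$ with $|k|=n$, is *log-concave unbroken* if, along every line parallel to some $e_i-e_j$, it is a nonnegative log-concave sequence with no internal zeros.

**Theorem B.** The coefficients of $t_M$ form a log-concave unbroken array. More generally, let each of $\mathcal E_1,\dots,\mathcal E_m$ be $\mathcal S^\vee_N$ or $\mathcal Q_N$, where the matroid $N$ on $E$ may vary with the index. Then
$$a_k=\int_{X_E}c_{k_1}(\mathcal E_1)\cdots c_{k_m}(\mathcal E_m),\qquad |k|=n,$$
is a log-concave unbroken array, and $\sum_k a_kz^k/k!$ is a Lorentzian polynomial.

The general statement is the strengthening in [BEST, §9.4]. Theorem B contains the log-concavity of the coefficients of $T_M(q,0)$ and $T_M(q,1)$. These are the conjectures of Brylawski and Dawson, first proved in [ADH].

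### Previous proofs

Theorem A has two proofs in [BEST]. The first pushes forward along $X_E\to X_{E\setminus n}$ and establishes a deletion–contraction relation by a case analysis. The second uses a convolution identity, valuativity, and a theorem of Speyer. Bauer, Doležálek, Mišinová, Słobodianiuk and Weigert [BDMSW] adapted the first proof to obtain an equivariant formula. Fink and Speyer [FS] had earlier found a $K$-theoretic formula for $T_M$.

The proof of Theorem B in [BEST] constructs a fan that models a product of projective bundles. It identifies the intersection numbers of this fan using valuativity and tropical compactifications, and then applies the Hodge theory of [AHK] and [ADH]. Related results, also proved with algebraic geometry, appear in [EHL, §8.3] and [KKS, Theorem 1.19].

Larson and Partida [LP] recently gave a combinatorial proof of a stronger result, the Hodge–Riemann relations in all degrees, which we do not recover. Their proof uses [AHK], [ADH], and an involved computation on the bipermutohedral fan. Brändén and Leake [BL] and Ross [R] gave elementary proofs of the degree-one relations for fans. To apply those results here, one must still construct a fan and identify its intersection numbers.

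### What is new

The theorems are those of [BEST]. To my knowledge, the following proofs are new.

* **Theorem A needs no induction.** The localization sum is affine in each variable. At each vertex of a suitable box, it reduces to one term.
* **Theorem B needs no auxiliary fan.** Contracting or deleting one element multiplies a tautological Chern class by $1-D$, where $D$ is effective and avoids any prescribed fixed point. We show that this property alone implies Theorem B, on any smooth projective toric variety.

We use no result of [BEST], [AHK] or [ADH]. All outside inputs are stated in §2.

Several ideas are borrowed. The substitution in §3 is a two-parameter version of the one behind [BEST, Theorem D]. The limit taken there is akin to the cone flipping in [FS]. Splitting tautological classes along matroid quotients appears in [BEST, Appendix III]. The eigenvalue argument in §5 is the Bochner method of [SvH] and [CKMS], as used in [BL].

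Larson and Partida point out an obstacle to the usual induction: the projective bundle has a toric model, but the relevant classes are not ample on it. We avoid this by choosing the splitting anew at every step.

## 2. Definitions and standard facts

Chow rings have real coefficients.

**Localization** [Br, EG]. The torus-fixed points $p_\sigma$ of $X_E$ are indexed by the orderings $\sigma=(\sigma_0,\dots,\sigma_n)$ of $E$. The invariant prime divisors $Z_S$ are indexed by the nonempty proper subsets $S\subset E$. We have $p_\sigma\in Z_S$ exactly when $S$ is an initial segment of $\sigma$.

Consider families $f=(f_\sigma)$ of polynomials in $t_0,\dots,t_n$ such that $f_\sigma\equiv f_{\sigma'}\pmod{t_i-t_j}$ whenever $\sigma'$ arises from $\sigma$ by swapping adjacent entries $i,j$. The ring $A^\bullet(X_E)$ is the ring of these families modulo the ideal generated by the constant families $t_0,\dots,t_n$. The sum

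$$\sum_\sigma\frac{f_\sigma}{(t_{\sigma_0}-t_{\sigma_1})\cdots(t_{\sigma_{n-1}}-t_{\sigma_n})}\tag{1}$$

is a polynomial, and its value at $t=0$ is $\int_{X_E}f$. The class of $Z_S$ is represented by the family equal to $t_{\sigma_{k-1}}-t_{\sigma_k}$ if $S=\{\sigma_0,\dots,\sigma_{k-1}\}$, and to $0$ if $S$ is not an initial segment of $\sigma$.

**Tautological classes.** The greedy basis $B_\sigma=B_\sigma(M)$ consists of the elements at which the rank of the initial segments of $\sigma$ increases. Swapping adjacent entries $i,j$ either preserves $B_\sigma$ or exchanges $i$ and $j$. Hence the following families define classes:

$$\sum_kc_k(\mathcal S_M^\vee)z^k=\Big(\prod_{i\in B_\sigma}(1+zt_i)\Big)_\sigma,\qquad \sum_kc_k(\mathcal Q_M)w^k=\Big(\prod_{i\notin B_\sigma}(1-wt_i)\Big)_\sigma .$$

Put $\alpha=(-t_{\sigma_n})_\sigma$ and $\beta=(t_{\sigma_0})_\sigma$. The constant families $\prod_{i\in E}(1+xt_i)$ and $\prod_{i\in E}(1-yt_i)$ represent $1$. Dividing them by $1-x\alpha$ and $1-y\beta$ gives

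$$\sum_i\alpha^ix^i=\Big(\prod_{i\ne\sigma_n}(1+xt_i)\Big)_\sigma,\qquad \sum_j\beta^jy^j=\Big(\prod_{i\ne\sigma_0}(1-yt_i)\Big)_\sigma.\tag{2}$$

In particular, $\alpha^i=c_i(\mathcal S^\vee_{U_{n,E}})$ and $\beta^j=c_j(\mathcal Q_{U_{1,E}})$, where $U_{k,E}$ is the uniform matroid of rank $k$. So, given Theorem A, the first sentence of Theorem B is a special case of the rest.

**Toric varieties** [Fu]. Let $Z$ be an orbit closure in a smooth projective toric variety $X$. Then $Z$ is itself a smooth projective toric variety, and the following hold.

* **(T1)** An invariant prime divisor of $X$ not containing $Z$ either misses $Z$ or cuts it transversally in an invariant prime divisor of $Z$. Every invariant prime divisor of $Z$ arises exactly once in this way.
* **(T2)** The invariant prime divisors of $Z$ span $A^1(Z)$. Every ample class is a combination of them with all coefficients positive. (Put the origin in the interior of its polytope.)
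* **(T3)** If $\dim Z\ge2$, the union of these divisors is connected.
* **(T4)** If $\dim Z=2$, the intersection form on $A^1(Z)$ has one positive eigenvalue.

For $X=X_E$, fact (T4) holds by inspection. The surfaces are $\mathbb P^1\times\mathbb P^1$ and the blow-up of $\mathbb P^2$ at three points, with forms $2ab$ and $a^2-b_1^2-b_2^2-b_3^2$.

**Lorentzian polynomials** [BH, Theorem 2.25]. A form of degree $n$ with all coefficients positive is Lorentzian if the Hessian of each partial derivative of order $n-2$ has at most one positive eigenvalue. Limits of Lorentzian polynomials are Lorentzian. We need this only for the last clause of Theorem B.

## 3. Proof of Theorem A

Both sides are rational functions, so we may take $x,y,z,w$ to be positive real numbers. Put

$$g_\sigma(t)=\prod_{i\in B_\sigma}(1+zt_i)\prod_{i\notin B_\sigma}(1-wt_i),\qquad \kappa(s,s')=\frac{(1+xs)(1-ys')}{s-s'}.$$

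By (1) and (2), the left side of Theorem A is $F(0)$, where $F$ is the polynomial

$$F(t)=\sum_\sigma g_\sigma(t)\prod_{k=1}^n\kappa(t_{\sigma_{k-1}},t_{\sigma_k}).$$

**Step 1: $F$ is affine in each variable.** Fix all variables except $t_i$ at distinct values and let $t_i\to\infty$. Each factor $\kappa$ stays bounded, and each $g_\sigma$ has degree one in $t_i$. Thus $F=O(t_i)$, so $F$ has degree at most one in $t_i$.

An affine function $f$ of one variable satisfies $(x+y)f(0)=yf(1/y)+xf(-1/x)$. For $S\subseteq E$, let $t^S$ be the point with coordinates $1/y$ on $S$ and $-1/x$ off $S$. Interpolating in each variable gives

$$F(0)=(x+y)^{-n-1}\sum_{S\subseteq E}y^{|S|}x^{|E|-|S|}F(t^S).\tag{3}$$

**Step 2: one term survives at $t^S$.** Put $\phi(u)=\dfrac{1-u}{y+xu}$. Then

$$1+x\phi(u)=\frac{x+y}{y+xu},\qquad 1-y\phi(v)=\frac{(x+y)v}{y+xv},\qquad \phi(u)-\phi(v)=\frac{(x+y)(v-u)}{(y+xu)(y+xv)},$$

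and therefore

$$\kappa(\phi(u),\phi(v))=\frac{x+y}{1-u/v}.\tag{4}$$

Choose an ordering $\tau$ that lists $S$ first. Set $t_{\tau_k}=\phi(s^{\,k-|S|+1/2})$ and let $s\to+\infty$. Then $t\to t^S$. By (4), $\kappa(t_i,t_j)$ tends to $x+y$ if $i$ precedes $j$ in $\tau$, and to $0$ otherwise. Every $\sigma\neq\tau$ has two adjacent entries in the order opposite to $\tau$, so its term tends to $0$. Hence

$$F(t^S)=(x+y)^n\,g_\tau(t^S).$$

**Step 3: sum over $S$.** Write $a=\operatorname{rk}S$ and $b=|S|-a$. Since $\tau$ lists $S$ first, $B_\tau$ has $a$ elements in $S$ and $r-a$ outside $S$. Its complement has $b$ elements in $S$ and $|E|-r-b$ outside $S$. So (3) becomes

$$\begin{aligned}F(0)&=\frac1{x+y}\sum_{S}(y+z)^{a}(x-z)^{r-a}(y-w)^{b}(x+w)^{|E|-r-b}\\&=\frac{(y+z)^r(x+w)^{|E|-r}}{x+y}\sum_S\Big(\frac{x+y}{y+z}-1\Big)^{r-a}\Big(\frac{x+y}{x+w}-1\Big)^{b}.\end{aligned}$$

This is $t_M(x,y,z,w)$. ∎

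## 4. Peeling off one divisor

Let $X$ be a smooth projective toric variety. For $c\in A^\bullet(X)$, write $c_k$ for its component of degree $k$, with $c_k=0$ for $k<0$.

**Definition.** The class $c$ is *$0$-peelable* if $c=1$. For $\rho\ge1$, it is *$\rho$-peelable* if, for every fixed point $p$, there is an effective invariant divisor $D$ not containing $p$ such that $(1-D)c$ is $(\rho-1)$-peelable.

A peelable class has $c_0=1$. We allow $D=0$, so a $\rho$-peelable class is also $(\rho+1)$-peelable.

The next lemma is the only place where matroids enter the proof of the general statement of Theorem B.

**Lemma 1.** On $X_E$, the total Chern class $c(\mathcal Q_M)$ is $r$-peelable, and $c(\mathcal S_M^\vee)$ is $(|E|-r)$-peelable.

*Proof.* **For $\mathcal Q_M$,** induct on $r$. If $r=0$, then $c(\mathcal Q_M)=\prod_{i\in E}(1-t_i)=1$.

Otherwise, given a fixed point $p_\tau$, choose $e\in B_\tau(M)$. Let $M'$ be $M/e$ with $e$ added back as a loop. It has rank $r-1$. The difference $\operatorname{rk}_MS-\operatorname{rk}_{M'}S$ is $1$ if $S$ spans $e$ in $M$, and is $0$ otherwise. Put

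$$D=\sum_{S\text{ spans }e,\ e\notin S}Z_S .$$

For an ordering $\sigma$, let $b$ be the last element of the shortest initial segment that spans $e$. Comparing rank increments gives $B_\sigma(M)=B_\sigma(M')\sqcup\{b\}$.

The initial segments occurring in $D$ are those containing $b$ but not $e$. Their contributions telescope to $D_\sigma=t_b-t_e$. Therefore

$$c(\mathcal Q_{M'})_\sigma=(1-t_b)\,c(\mathcal Q_M)_\sigma=(1-t_e-D_\sigma)\,c(\mathcal Q_M)_\sigma .$$

The constant family $t_e$ represents $0$, so $c(\mathcal Q_{M'})=(1-D)c(\mathcal Q_M)$. For $\sigma=\tau$ we have $b=e$, because $e\in B_\tau(M)$. Thus no initial segment of $\tau$ occurs in $D$, and $p_\tau\notin D$.

**For $\mathcal S_M^\vee$,** induct on $|E|-r$. If $r=|E|$, the class is $1$.

Otherwise choose $e\notin B_\tau(M)$, and let $M'$ be $M\setminus e$ with $e$ added back as a coloop. It has rank $r+1$. Now $\operatorname{rk}_{M'}S-\operatorname{rk}_MS$ is $1$ if $S$ contains a circuit of $M$ through $e$, and is $0$ otherwise. Let $D$ be the sum of the $Z_S$ for which $S$ contains $e$ but no such circuit.

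Let $b$ be the last element of the shortest initial segment of $\sigma$ that contains such a circuit. Then $B_\sigma(M')=B_\sigma(M)\sqcup\{b\}$ and $D_\sigma=t_e-t_b$. Hence $c(\mathcal S_{M'}^\vee)=(1-D)c(\mathcal S_M^\vee)$. Again $b=e$ for $\sigma=\tau$, so $p_\tau\notin D$. ∎

## 5. Proof of Theorem B

By Lemma 1, it suffices to prove the following.

**Theorem 2.** Let $c^{(1)},\dots,c^{(m)}$ be peelable classes on a smooth projective toric variety $X$ of dimension $n$. Then the numbers $a_k=\int_X\prod_jc^{(j)}_{k_j}$, for $|k|=n$, form a log-concave unbroken array, and $\sum_k a_kz^k/k!$ is Lorentzian.

### Formal bundles and their facets

Let $R=A^\bullet(X)[\eta_1,\dots,\eta_m]$, where the $\eta_j$ are variables of degree one. Let $\mathcal K\subset R^1$ be the set of classes $h+\sum_js_j\eta_j$ with $h$ ample and all $s_j>0$.

A *formal bundle* $Y$ consists of an orbit closure $Z\subseteq X$ together with, for each $j$, an integer $\rho_j\ge1$ and a $\rho_j$-peelable class $c^{(j)}$ on $X$. Define its dimension, and a linear functional $\int_Y$ on $R$, by

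$$\dim Y=\dim Z+\sum_j(\rho_j-1),\qquad \int_Ya\,\eta^k=\int_Za\prod_jc^{(j)}_{k_j-\rho_j+1}\quad(a\in A^\bullet(X)).$$

This imitates integration over a fibre product of projective bundles with Segre classes $c^{(j)}$. No such variety is needed. For $u,v\in R^1$, write $u\equiv v$ if $\int_Y(u-v)g=0$ for all $g\in R$.

Fix $Y$ and a fixed point $p\in Z$. For each $j$, choose a divisor $D_j$ for $c^{(j)}$ and $p$ as in the definition of peelability. The *facets* of $Y$ are the following indexed family of elements of $R^1$:

* a *base facet* $[H]$ for each invariant prime divisor $H$ of $X$ that meets $Z$ without containing it;
* a *fibre facet* $\eta_j-D_j$ for each $j$ with $\rho_j\ge2$.

Call them $v_1,\dots,v_N$. If $\dim Y\geq1$, then $N\geq1$.

**Lemma 3.** Let $d=\dim Y\geq 1$.

1. Each functional $g\mapsto\int_Yv_ig$ is the integral over a formal bundle of dimension $d-1$.
2. Modulo $\equiv$, the facets span $R^1$, and every $\ell\in\mathcal K$ is a combination of them with all coefficients positive.
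3. Let $d\ge2$. For $i\ne i'$, the functional $g\mapsto\int_Yv_iv_{i'}g$ is either zero or the integral over a formal bundle of dimension $d-2$. The pairs of the second kind form a connected graph on $\{1,\dots,N\}$.

*Proof.* (1) By (T1), multiplying by a base facet $[H]$ replaces $Z$ by $Z\cap H$. Multiplying by $\eta_j-D_j$ replaces the factor $c^{(j)}_{k_j-\rho_j+1}$ by

$$c^{(j)}_{k_j-\rho_j+2}-D_j\,c^{(j)}_{k_j-\rho_j+1}=\big((1-D_j)c^{(j)}\big)_{k_j-\rho_j+2}.\tag{5}$$

If $\rho_j\ge2$, this amounts to replacing $(c^{(j)},\rho_j)$ by $((1-D_j)c^{(j)},\rho_j-1)$.

(2) If $\rho_j=1$, then $(1-D_j)c^{(j)}=1$, so (5) vanishes and $\eta_j-D_j\equiv0$. Now write

$$h+\sum_js_j\eta_j=\Big(h+\sum_js_jD_j\Big)+\sum_js_j(\eta_j-D_j).$$

Modulo $\equiv$, the first summand depends only on its restriction to $Z$. By (T1) and (T2), it is a combination of base facets. No component of $D_j$ contains $Z$, since $p\notin D_j$. So $D_j$ is equivalent to a nonnegative combination of base facets. If $h$ is ample and all $s_j>0$, then (T2) makes every coefficient positive.

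(3) Identity (5) holds whatever $Z$ and the other classes are. So a fibre facet times any other facet gives a formal bundle of dimension $d-2$. By (T1), two base facets $[H],[H']$ give zero if $Z\cap H\cap H'$ is empty, and otherwise give a formal bundle over that intersection.

If there is a fibre facet, it is adjacent to every other facet. If there is none, then $\dim Z=d\ge2$, and (T3) gives connectivity. ∎

### The induction

**Proposition 4.** Let $Y$ be a formal bundle of dimension $d$, and let $\ell_1,\dots,\ell_d\in\mathcal K$.

* **(a)** $\int_Y\ell_1\cdots\ell_d>0$.
* **(b)** If $d\ge2$, the form $q(a,b)=\int_Yab\,\ell_3\cdots\ell_d$ on $R^1$ has at most one positive eigenvalue.

Together, (a) and (b) imply

$$q(a,\ell)^2\ge q(a,a)\,q(\ell,\ell)\qquad(a\in R^1,\ \ell\in\mathcal K),\tag{6}$$

since otherwise $q$ would be positive definite on the plane spanned by $a$ and $\ell$.

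*Proof.* (a) If $d=0$, the integral is $1$. If $d\geq1$, expand $\ell_1$ by Lemma 3(2), then apply Lemma 3(1) and induction.

(b) **The case $d=2$.** If $\dim Z=2$, all facets are base facets, and Lemma 3(2) reduces the claim to (T4). Otherwise there are three possibilities.

* $Z\cong\mathbb P^1$. There is one fibre facet, and the two base facets are equivalent and have square zero.
* $Z$ is a point and some $\rho_j=3$. There is only one facet.
* $Z$ is a point and $\rho_j=\rho_{j'}=2$ for two indices $j\neq j'$. There are two facets, and $\int_Y(\eta_j-D_j)^2=0$ because $c^{(j')}_{-1}=0$.

In each case, $R^1$ is spanned modulo $\equiv$ by one vector, or by two vectors of which one has square zero. So $q$ is not positive definite on any plane.

**The case $d\ge3$.** We induct on $d$. Put $\ell=\ell_3$ and $\langle a,b,c\rangle=\int_Yabc\,\ell_4\cdots\ell_d$, so that $q(a,b)=\langle a,b,\ell\rangle$. By Lemma 3(2), we may rescale the facets by positive numbers so that $\ell\equiv\sum_iv_i$. Put

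$$G_{ij}=q(v_i,v_j),\qquad \mu_i=\sum_jG_{ij}=\langle v_i,\ell,\ell\rangle .$$

By (a) and Lemma 3, each $\mu_i$ is positive, $G_{ij}\ge0$ for $i\neq j$, and the positive off-diagonal entries of $G$ form a connected graph.

The facets span $R^1$ modulo $\equiv$, so $q$ has as many positive eigenvalues as $G$. By Sylvester's law of inertia, this is the number of positive eigenvalues of $\operatorname{diag}(\mu)^{-1}G$, a matrix similar to the symmetric matrix $\operatorname{diag}(\mu)^{-1/2}G\operatorname{diag}(\mu)^{-1/2}$. It therefore suffices to show that every real eigenvector $f$ of $\operatorname{diag}(\mu)^{-1}G$ with eigenvalue $\lambda>0$ is constant.

Put $a=\sum_if_iv_i$, so that $q(a,v_i)=\lambda\mu_if_i$. By Lemma 3(1) and induction, (6) holds for each form $\langle\,\cdot\,,\cdot\,,v_i\rangle$. Thus

$$\langle a,a,v_i\rangle\le\frac{\langle a,\ell,v_i\rangle^2}{\langle\ell,\ell,v_i\rangle}=\lambda^2\mu_if_i^2 .$$

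Summing over $i$ gives

$$\lambda\sum_i\mu_if_i^2=q(a,a)\le\lambda^2\sum_i\mu_if_i^2,$$

so $\lambda\ge1$. Consequently

$$\sum_{i<j}G_{ij}(f_i-f_j)^2=\sum_i\mu_if_i^2-q(a,a)=(1-\lambda)\sum_i\mu_if_i^2\le0 .$$

Every term on the left is nonnegative, so every term vanishes. By connectivity, $f$ is constant. ∎

### Proof of Theorem 2

Choose $\rho_j\ge1$ such that $c^{(j)}$ is $\rho_j$-peelable, and let $Y$ be the resulting formal bundle with $Z=X$. Fix $\ell\in\mathcal K$. For $\varepsilon>0$, put $\xi_j=\eta_j+\varepsilon\ell\in\mathcal K$ and

$$a_k(\varepsilon)=\int_Y\prod_j\xi_j^{\,k_j+\rho_j-1},\qquad|k|=n .$$

These numbers are positive by Proposition 4(a), and they tend to $a_k$ as $\varepsilon\to0$.

For $|k|=n-2$, the matrix $\big(a_{k+e_i+e_j}(\varepsilon)\big)_{i,j}$ is the Gram matrix of $\xi_1,\dots,\xi_m$ for a form as in Proposition 4(b). So it has at most one positive eigenvalue. These matrices are the Hessians of the partial derivatives of order $n-2$ of $\sum_ka_k(\varepsilon)z^k/k!$. That polynomial is therefore Lorentzian, and so is its limit.

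By (6), the numbers $a_k(\varepsilon)$ along any line parallel to $e_i-e_j$ form a positive log-concave sequence $(b_s)$. Such a sequence satisfies

$$b_s^{\,v-u}\ge b_u^{\,v-s}\,b_v^{\,s-u}\qquad(u<s<v).$$

These inequalities persist as $\varepsilon\to0$. In the limit they give both log-concavity and the absence of internal zeros. This proves Theorem 2, and with it Theorem B. ∎

**Remark.** The introduction of [BEST] states two further theorems, whose proofs there are already short. The description of Bergman and Chern–Schwartz–MacPherson classes (Theorem C) follows from the case $x=y=0$ of Theorem A by restricting to orbit closures. The Riemann–Roch-type formula (Theorem D) comes from the substitution $T_i=1+t_i$ in the localization formulas, which corresponds to the case $x=1$, $y=0$ of (4). We neither use these two theorems nor claim new proofs of them.
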